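\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\DD{{\mathbb D}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\cD{{\mathcal D}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cH{{\mathcal H}}
\def\cL{{\mathcal L}}
\def\m{{\mathfrak m}}
\def\p{{\mathfrak p}}
\def\q{{\mathfrak q}}
\def\fg{{\mathfrak g}}
\def\fk{{\mathfrak k}}
\def\ft{{\mathfrak t}}
\def\Hom{\operatorname{Hom}}
\def\cHom{{\mathcal H}om}
\def\Ext{\operatorname{Ext}}
\def\Spec{\operatorname{Spec}}
\def\Proj{\operatorname{Proj}}
\def\soc{\operatorname{soc}}
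\def\pr{\operatorname{pr}}
\def\Mod{{}^*\!\operatorname{Mod}}
\def\fmod{{}^*\!\operatorname{mod}}
\numberwithin{equation}{section}
\begin{document}
\title{Multigraded rings, constructible sheaves, and Poincar\'e-Verdier duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yanagawa attached a sheaf on a polytope to a squarefree module over a normal semigroup ring, and showed that local duality becomes Poincar\'e-Verdier duality. We remove the hypotheses on both the ring and the module. A finitely generated graded module $M$ over any noetherian $\ZZ^n$-graded ring gives a constructible complex $M^+$ on $\RR^n$ which computes local cohomology, and $M\mapsto M^+$ carries Grothendieck duality to Poincar\'e-Verdier duality. It follows that, in positive characteristic, the Lyubeznik numbers of a multigraded ring with bounded Hilbert function are topological invariants of a cell complex. Over $\CC$, we extend the duality from positive multigradings to actions of reductive groups.
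\end{abstract}

\maketitle

\section{Introduction}
The aim of this paper is to show that a link between two dualities, known in combinatorial commutative algebra, exists for {\it every noetherian multigraded ring}. Our references for sheaves are \cite{Iv,KS}.

Let $k[Q]$ be a normal semigroup ring, and $B$ a cross section of the cone $\RR_{\geq0}Q$. For a squarefree $k[Q]$-module $M$, Yanagawa \cite{Y} constructed a sheaf $M^+$ on $B$. He proved that $H^i(B,M^+)\cong[H^{i+1}_\m(M)]_0$ for $i\geq1$, and that the dual of $M$ gives the Verdier dual of $M^+$ (\cite[Theorems~3.3 and 4.2]{Y}). This was later carried over to squarefree modules over cone-wise normal toric face rings \cite{OY} and over face rings of simplicial posets \cite{Y2}. On toric varieties, constructible sheaves are attached to equivariant perfect complexes in \cite{FLTZ}, compatibly with duality, and to equivariant reflexive sheaves in \cite{AHW}. In all these works the underlying scheme is a union of toric varieties. Duality over general noetherian $\ZZ$-graded rings is studied algebraically in \cite{Ye}.

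Now let $R$ be any noetherian $\ZZ^n$-graded ring, and put $A=R_0$. Each $p\in\RR^n$ determines the open set $X_p\subset\Spec R$ of $p$-semistable points. To a finitely generated graded module $M$ we attach a complex $M^+$ of sheaves of $A$-modules on $\RR^n$, constructible with respect to a fan, with stalks
$$(M^+)_p\cong R\Gamma(X_p,\tilde M)_0.$$
Theorem~\ref{coh} expresses its cohomology on any convex set by local cohomology of $M$. Our main result, Theorem~\ref{main}, is the isomorphism
$$R\Hom_R(M,\omega_R)^+\cong R\cHom_A(M^+,\cD_{\RR^n}).$$
Here $\omega_R$ and $\cD_{\RR^n}$ are the algebraic and the topological dualizing complex relative to $A$. The ring need not be normal, reduced, positively graded or of combinatorial origin, it need not contain a field, and $M$ may be any bounded complex of finitely generated graded modules. For squarefree modules we get Yanagawa's theorem back. For a standard graded algebra over a field, the stalks at $0$ and at $1$ are local duality and Serre duality on $\Proj R$. So the analogy with $\Proj$ noted in \cite[Remark~3.4]{Y} comes from a common theorem.

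If the Hilbert function of $R$ is bounded, then $M^+$ is a sheaf, and $R$ determines a cell complex $|R|$. Theorem~\ref{lyu} shows that in positive characteristic the Lyubeznik numbers of $R$ depend only on the topology of $|R|$ and the characteristic. This was known, in all characteristics, for Stanley-Reisner rings \cite{AY} and for face rings of simplicial posets \cite{SY}. In our generality it is false in characteristic $0$.

A $\ZZ^n$-grading is an action of a torus. In Theorem~\ref{red} we replace the torus by any connected reductive group $G$, and $\RR^n$ by a Weyl chamber. That proof is analytic, and we obtain the result only for $\CC$-algebras with $R^G=\CC$ and a $G$-stable maximal ideal. We also note that those toric face rings of \cite{OY} which have no suitable multigrading are outside our setting.

\section{Preliminaries}
Let $A$ be a noetherian ring, and $R=A[f_1,\ldots,f_m]$ a $\ZZ^n$-graded $A$-algebra, with $A$ in degree $0$ and $\deg f_i=a_i$. We assume that $R_0$ is a finite $A$-module. By \cite{GY}, every noetherian $\ZZ^n$-graded ring is of this form with $A=R_0$. We regard $R$ as a quotient of $S=A[x_1,\ldots,x_m]$, where $\deg x_i=a_i$. Let $\Mod R$ be the category of graded $R$-modules, and $\fmod R$ that of the finitely generated ones. As usual, $M(a)_b=M_{a+b}$.

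Put $V=\RR^n$, and let $\pi:\RR^m\to V$ be the linear map with $\pi(e_i)=a_i$. For $F\subset[m]:=\{1,\ldots,m\}$, set
$$O_F=\sum_{i\in F}\RR_{\geq0}e_i,\qquad C_F=\pi(O_F),\qquad f^F=\prod_{i\in F}f_i,$$
and put $O=O_{[m]}$. Fix a complete fan $\Sigma$ of pointed rational cones in $V$ such that each $C_F$ is a union of cones of $\Sigma$.

For $\p\in X:=\Spec R$, let $C(\p)$ be the cone spanned by the degrees of the homogeneous elements outside $\p$. This is the orbit cone of geometric invariant theory (cf.\ \cite{BH}). We have $C(\p)=C_{F(\p)}$, where $F(\p)=\{i\mid f_i\notin\p\}$. For any subset $U\subset V$, set
$$X_U=\{\p\in X\mid C(\p)\cap U\ne\emptyset\},\qquad I_U=(f^F\mid C_F\cap U\neq\emptyset).$$
Then $X_U$ is the complement of the zero set of $I_U$. The open set $X_p:=X_{\{p\}}$ depends only on the cone of $\Sigma$ whose relative interior contains $p$, and $X_0=X$. Put $\m=(f_i\mid a_i\ne0)$. We call $R$ {\it pointed} if no $C(\p)$ contains a line.

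\begin{lem}\label{proj}
For $p\in\ZZ^n$, the scheme $Y_p=\Proj\bigoplus_{d\geq0}R_{dp}$ is projective over $A$. For $M\in\Mod R$, the module $H^i(X_p,\tilde M)_0$ is the $i$th cohomology of the sheaf on $Y_p$ associated with $\bigoplus_{d\geq0}M_{dp}$. It is a finite $A$-module if $M\in\fmod R$.
\end{lem}

\begin{proof}
By Gordan's lemma, $\bigoplus_d S_{dp}$ is a finitely generated $A$-algebra, and each $\bigoplus_d S_{a+dp}$ is a finite module over it. This gives the finiteness statements. A prime $\p$ lies in $X_p$ if and only if $h\notin\p$ for some $h\in R_{dp}$ with $d>0$. So both cohomologies are computed by the same \v Cech complex, whose terms are sums of modules $(M_h)_0$.
\end{proof}

\begin{lem}\label{inj}
An injective object $E$ of $\Mod R$ is a direct sum $\bigoplus_F E^F$ over sets of the form $F=F(\p)$, where $f_i$ acts on $E^F$ bijectively for $i\in F$ and locally nilpotently for $i\notin F$. For every $U\subset V$ we have $H^i(X_U,\tilde E)=H^i_{I_U}(E)=0$ for $i>0$, and
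$$\Gamma(X_U,\tilde E)=E/\Gamma_{I_U}(E)=\bigoplus_{C_F\cap U\neq\emptyset}E^F.$$
\end{lem}

\begin{proof}
By \cite{GW}, $E$ is a direct sum of shifts of graded injective hulls of modules $R/\p$, with $\p$ a graded prime. Collect the summands with the same $F(\p)$. If $C_F$ meets $U$, the element $f^F\in I_U$ acts bijectively on $E^F$. Otherwise every generator of $I_U$ has a factor $f_i$ with $i\notin F$, so $E^F$ is $I_U$-torsion.
\end{proof}

Next we describe the two dualities. Fix a bounded below complex $J$ of injective $A$-modules. The main case is a dualizing complex of $A$, but this is not needed. Let $\Omega$ be the ideal $x_1\cdots x_mS$, and set
$$\omega_S=\Omega\otimes_AJ[m],\qquad\omega_R=R\Hom_S(R,\omega_S),\qquad D(M)=R\Hom_R(M,\omega_R)$$
for $M\in D^b(\fmod R)$. Over $S$ we have $D(M)\cong R\Hom_S(M,\omega_S)$. If $A=J=R_0$ is a field and $R$ is pointed, then $\omega_R$ is the normalized graded dualizing complex.

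All sheaves on topological spaces are sheaves of $A$-modules. For a locally closed set $Z$ and an $A$-module $L$, we write $L_Z$ for the constant sheaf on $Z$ extended by zero. For a locally compact space $Y$ of finite dimension, let $\cD_Y$ be the exceptional inverse image of $J$ under $Y\to\{\mathrm{pt}\}$, and put $\DD=\DD_Y=R\cHom_A(-,\cD_Y)$. We have $\cD_{\RR^m}=J_{\RR^m}[m]$. We use the following forms of Poincar\'e-Verdier duality (\cite[VI, VII]{Iv}):
\begin{equation}\label{verdier}
\begin{gathered}
R\Gamma(U,\DD\cF)\cong R\Hom_A(R\Gamma_c(U,\cF),J),\\
Rg_*\DD\cF\cong\DD Rg_!\cF,\qquad \DD\pr^*\cF\cong\pr^*\DD\cF[1].
\end{gathered}
\end{equation}
Here $U$ is open, $g$ is continuous, and $\pr:Y\times\RR\to Y$ is the projection.

\section{Sheaves associated with graded modules}

\begin{dfn}
For $M\in\Mod R$, let $\varphi(M)$ be the sheaf on $V$ associated with the presheaf $U\mapsto\Gamma(X_U,\tilde M)_0$. The functor $\varphi$ is left exact. For $M\in D^+(\Mod R)$, we set $M^+=R\varphi(M)$.
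\end{dfn}

This definition does not involve the generators $f_i$. For an injective $E$, Lemma~\ref{inj} gives
\begin{equation}\label{phiE}
\varphi(E)=\bigoplus_F(E^F_0)_{C_F}.
\end{equation}

\begin{thm}\label{coh}
Let $M\in D^+(\Mod R)$.
\begin{itemize}
\item[(1)] For every convex set $U\subset V$, we have $R\Gamma(U,M^+)\cong R\Gamma(X_U,\tilde M)_0$. In particular, $(M^+)_p\cong R\Gamma(X_p,\tilde M)_0$. If $M$ is a module and $a\in\ZZ^n$, then
$$H^i(U,M(a)^+)\cong[H^{i+1}_{I_U}(M)]_a\quad\text{for all } i\geq1,$$
and there is an exact sequence
$$0\to[H^0_{I_U}(M)]_a\to M_a\to H^0(U,M(a)^+)\to[H^1_{I_U}(M)]_a\to0.$$
\item[(2)] If $R$ is pointed, then $R\Gamma_c(V,M^+)\cong R\Gamma_\m(M)_0$.
\item[(3)] The cohomology sheaves of $M^+$ are constant on the relative interior of each cone of $\Sigma$. If $M\in D^b(\fmod R)$, then almost all of them vanish, and their stalks are finite $A$-modules.
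\end{itemize}
\end{thm}

\begin{proof}
Let $E$ be injective. Each $C_F\cap U$ is convex or empty. So \eqref{phiE} shows that $\varphi(E)$ has no higher cohomology on $U$, and that the natural map $E_0\to\Gamma(U,\varphi(E))$ is surjective with kernel $\Gamma_{I_U}(E)_0$. Applying this to an injective resolution, we get (1).

A non-zero pointed closed cone has no cohomology with compact support. So, if $R$ is pointed, $\varphi(E)$ is $\Gamma_c$-acyclic and $\Gamma_c(V,\varphi(E))=\Gamma_\m(E)_0$. This gives (2).

Finally, \eqref{phiE} is constant on the relative interior of each cone of $\Sigma$. That set is connected and contains a lattice point, so (3) follows from (1) and Lemma~\ref{proj}.
\end{proof}

\begin{exmp}\label{ex}
(1) Let $R=k[Q]$ be a positive affine semigroup ring, and $B$ a cross section of $\RR_{\geq0}Q$. Then $I_B=\m$. If $p$ and $b\in Q$ lie in the relative interior of the same face, then $X_p=\Spec R_{x^b}$. So, for a module $M$, the complex $M^+$ is a sheaf with stalk $\varinjlim_d M_{db}$ at $p$. For $Q$ normal and $M$ squarefree this stalk is $M_b$, and $M^+|_B$ is the sheaf of \cite{Y}. Moreover, $M(-b)^+$ is then the restriction of $M^+$ to the open star of that face, extended by zero. Thus Theorem~\ref{coh} contains \cite[Theorems~3.3 and 3.5]{Y}.

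(2) If $n=1$ and all $a_i=1$, the stalk of $M^+$ at $p$ is $0$, $M_0$ or $R\Gamma(\Proj R,\tilde M)$ according as $p<0$, $p=0$ or $p>0$. So in general one cannot avoid complexes.
\end{exmp}

We need a second description of $M^+$. For $N\in\Mod S$, let $\cL(N)$ be the following sheaf on $\RR^m$. It is supported on $O$, it is constant with stalk $(N_{x^F})_0$ on the relative interior of $O_F$, and its generization maps are the localization maps. This is the construction of \cite[\S3]{Y}, except that the stalks are usually not finitely generated. The functor $\cL$ is exact.

\begin{lem}\label{model}
If $\ker\pi\cap O=\{0\}$, then $M^+\cong R\pi_*\cL(M)=R\pi_!\cL(M)$, naturally in $M\in D^+(\Mod R)$.
\end{lem}

\begin{proof}
The map $\pi|_O$ is proper. For an injective $E\in\Mod R$ we have $\cL(E)=\bigoplus_F(E_0^F)_{O_F}$. The fibers of $O_F\to C_F$ are compact and convex. Hence $\cL(E)$ is $\pi_*$-acyclic, and $\pi_*\cL(E)$ is the same quotient of the constant sheaf $(E_0)_V$ as $\varphi(E)$ is.
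\end{proof}

\section{Comparison with Poincar\'e-Verdier duality}
The functor $\cL$ does not commute with duality, because of its large stalks. We will see that the summands responsible for this are killed by $R\pi_*$.

For $F\subset[m]$, put $F'=[m]\setminus F$ and
$$Z_F=\{t\in O\mid t_i>0\text{ for all }i\in F\}.$$
Then $Z_F\cap Z_{F'}$ is the interior $O^\circ$ of $O$. So we have a pairing $J_{Z_{F'}}\otimes A_{Z_F}=J_{O^\circ}\to J_{\RR^m}$.

\begin{lem}\label{orthant}
\begin{itemize}
\item[(1)] This pairing induces an isomorphism $J_{Z_{F'}}[m]\cong\DD A_{Z_F}$.
\item[(2)] Assume that $\ker\pi\cap O=\{0\}$. For $a\in\ZZ^n$, set
$$\Lambda_F(a)=\{u\in\ZZ^m\mid\pi(u)=a\text{ and }\{i\mid u_i<0\}=F\}.$$
If $\Lambda_F(a)$ is infinite, then $R\pi_!L_{Z_F}=R\pi_!L_{Z_{F'}}=0$ for every $A$-module $L$.
\end{itemize}
\end{lem}

\begin{proof}
(1) Let $U$ be a small open box around $t\in\RR^m$. If $t\in Z_{F'}$, then $U\cap Z_F=U\cap O^\circ$ is an open box. Hence $R\Gamma(U,\DD A_{Z_F})=R\Gamma(U\cap O^\circ,J[m])=J[m]$, and the map on stalks is the identity. If $t\notin Z_{F'}$, then $U\cap Z_F$ is empty or has a half-open interval as a factor. It has no cohomology with compact support, so both stalks vanish.

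(2) The set $\Lambda_F(a)$ is unbounded. Taking a limit of directions, we find $0\neq v\in\ker\pi$ with $v_i\leq0$ for $i\in F$ and $v_i\geq0$ for $i\in F'$. By assumption, $v$ has both a positive and a negative coordinate. On a line $s\mapsto t+sv$, the strict inequalities defining $Z_F$ can only bound $s$ from above, and the weak ones can only bound it from below. Both kinds of bound occur. So the line meets $Z_F$ in a half-open interval or not at all. The same holds for $Z_{F'}$. Hence the direct images with proper support of both sheaves under $\RR^m\to\RR^m/\RR v$ vanish, and $\pi$ factors through this map.
\end{proof}

The idea of sorting Laurent monomials by their negative support goes back at least to Stanley \cite{St}.

\begin{thm}\label{main}
For $M\in D^b(\fmod R)$, there is a natural isomorphism
$$D(M)^+\cong\DD_V(M^+)$$
in the derived category of sheaves of $A$-modules on $V$.
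\end{thm}

\begin{proof}
{\it Step 1. The case $\ker\pi\cap O=\{0\}$.} A Laurent monomial $x^u$ with $u\in\Lambda_F(a)$ lies in the stalk of $\cL(S(a))$ at $t$ exactly when $t\in Z_F$. Its inverse $x^{-u}$ lies in the stalk of $\cL(\Omega(-a))$ exactly when $t\in Z_{F'}$. Therefore
\begin{equation}\label{split}
\begin{aligned}
\cL(S(a))&=\bigoplus_F\bigoplus_{u\in\Lambda_F(a)}x^uA_{Z_F},\\
\cL(\Omega(-a))&=\bigoplus_F\bigoplus_{u\in\Lambda_F(a)}x^{-u}A_{Z_{F'}}.
\end{aligned}
\end{equation}
In particular, taking the constant term is a morphism $\cL(\Omega)\to A_{O^\circ}\subset A_{\RR^m}$. It gives a trace $\cL(\omega_S)\to J_{\RR^m}[m]=\cD_{\RR^m}$.

Let $P$ be a bounded above complex of finitely generated graded free $S$-modules. Evaluation on stalks, followed by the trace, defines
$$\theta_P:\cL(\Hom^\bullet_S(P,\omega_S))\to\cHom^\bullet_A(\cL(P),J_{\RR^m}[m])\to\DD\cL(P).$$
This is a morphism of triangulated functors. We claim that $R\pi_*\theta_P$ is an isomorphism.

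If $P$ lies in degrees $\leq-r$, the source and the target of $R\pi_*\theta_P$ have cohomology only in degrees $\geq r-c$, where $c$ is independent of $P$. By truncating $P$, we therefore reduce to $P=S(a)$. Then $\Hom_S(P,\omega_S)=\Omega(-a)\otimes_AJ[m]$. The constant term of $x^ux^{-u'}$ is zero unless $u=u'$, so $\theta_P$ is a finite direct sum $\bigoplus_F\theta_F$ according to \eqref{split}. If $\Lambda_F(a)$ is finite, then $\theta_F$ is an isomorphism by Lemma~\ref{orthant}~(1). If it is infinite, then $R\pi_*$ kills the source of $\theta_F$ by Lemma~\ref{orthant}~(2), since $\pi|_O$ is proper. It also kills the target, by the same lemma and $R\pi_*\DD\cong\DD R\pi_!$. This proves the claim.

Take for $P$ a resolution of $M$ over $S$. Lemma~\ref{model} and \eqref{verdier} give
$$D(M)^+\cong R\pi_*\cL(D(M))\cong R\pi_*\DD\cL(M)\cong\DD R\pi_!\cL(M)\cong\DD(M^+).$$

{\it Step 2. The general case.} Grade $R[z^{\pm1}]$ by $\ZZ^n\times\ZZ$ with $\deg z=(0,1)$, and let $R'=A[z,f_1z,\ldots,f_mz]\subset R[z^{\pm1}]$. Step~1 applies to $R'$ with these $m+1$ generators. We mark its data with a prime. For $N\in\Mod R'$, let $\rho N\in\Mod R$ be the part of $N_z$ whose last degree is $0$. Then $R'_z=R[z^{\pm1}]$ and $N_z=(\rho N)[z^{\pm1}]$. The functor $\rho$ is a localization followed by an equivalence, so it is exact and preserves injectives. Since $\rho\,\omega_{S'}=\omega_S[1]$, we have $\rho D'(N)\cong D(\rho N)[1]$ for $N\in D^b(\fmod R')$.

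We examine the cones $C(\q)$, $\q\in\Spec R'$, near the point $(0,1)$. Suppose first that $z\in\q$. If $(0,1)\in C(\q)$, then $R'\setminus\q$ contains an element $hz^d$ with $h\in R_0$ and $d>0$. Multiplying an integral equation of $h$ over $A$ by a power of $z$, we see that a power of $hz^d$ lies in $zR'\subset\q$. This is a contradiction, so the closed cone $C(\q)$ misses a neighbourhood of $(0,1)$. Suppose next that $z\notin\q$. Then $\q$ is a prime of $R[z^{\pm1}]$, lying over some $\p\in X$. The cone $C(\q)$ is spanned by $(0,1)$ and the $(a_i,1)$ with $i\in F(\p)$. Near $(0,1)$ it coincides with $C(\p)\times\RR$.

There are only finitely many cones. So there are an open ball $U_0$ centered at $0$ and an open interval $\Theta_0\ni1$ with the following property: for all non-empty open $U\subset U_0$ and $\Theta\subset\Theta_0$, the set $X'_{U\times\Theta}$ is the inverse image of $X_U$ in $\Spec R[z^{\pm1}]$. Hence $\varphi'(N)=\pr^*\varphi(\rho N)$ on $U_0\times\Theta_0$, and $N^+\cong\pr^*(\rho N)^+$ there for all $N\in D^+(\Mod R')$.

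Let $M=\rho N$ with $N\in D^b(\fmod R')$. On $U_0\times\Theta_0$, Step~1 gives
$$\pr^*D(M)^+[1]\cong D'(N)^+\cong\DD(N^+)\cong\pr^*\DD(M^+)[1].$$
Restricting to $U_0\times\{1\}$, we get the required isomorphism over $U_0$. Choose a homeomorphism $\eta:V\to U_0$ which maps each ray from the origin into itself. Then $X_{\eta(U)}=X_U$ for all $U$, so $\eta^*(\varphi(-)|_{U_0})=\varphi(-)$. Pulling back by $\eta$ gives the isomorphism over $V$.

Finally, $\rho$ identifies $\fmod R$ with the quotient of $\fmod R'$ by the $z$-torsion modules. So $D^b(\fmod R)$ is a Verdier quotient of $D^b(\fmod R')$ by \cite[Theorem~3.2]{Mi}. Hence every $M$ has the form $\rho N$, and an isomorphism natural in $N$ is natural in $M$.
\end{proof}

\begin{cor}\label{cross}
Let $M\in D^b(\fmod R)$.
\begin{itemize}
\item[(1)] For every open convex set $U\subset V$,
$$R\Gamma(X_U,\widetilde{D(M)})_0\cong R\Hom_A(R\Gamma_c(U,M^+),J).$$
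\item[(2)] Suppose that a linear form $\ell$ is positive on all $a_i$, and put $Y=\{\ell=1\}\cap\bigcup_\p C(\p)$. Then $\DD_Y(M^+|_Y)\cong D(M)^+|_Y[-1]$.
\end{itemize}
\end{cor}

\begin{proof}
For (1), take sections over $U$ and use Theorem~\ref{coh}~(1). For (2), note that on $\{\ell>0\}\cong\{\ell=1\}\times\RR$ every $\varphi(N)$ is the pull-back of a sheaf supported on the closed set $Y$. Now apply \eqref{verdier}.
\end{proof}

For $R=k[\Delta]$ as in \cite{Y}, we have $Y=|\Delta|$, and (2) for complexes of squarefree modules is \cite[Theorem~4.2]{Y}. For $U=V$, (1) is a local duality theorem valid for any grading. If $R$ is pointed, it is the usual one by Theorem~\ref{coh}~(2).

\section{Rings with bounded Hilbert function}
In this section $A=J=k$ is an algebraically closed field, and $\dim_kR_a$ is bounded independently of $a$. Then each $\bigoplus_dR_{dp}$ has dimension at most $1$, so $Y_p$ is finite. By Lemma~\ref{proj}, $\varphi$ is exact, and $N^+=\varphi(N)$ for every module $N$.

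Assume further that $R$ is reduced and pointed, with $R_0=k$. We take all $a_i\neq0$, so that $\m$ is the graded maximal ideal. For $\sigma\in\Sigma$, let $Y_\sigma$ be the finite set $Y_p=\Spec\Gamma(X_p,\tilde R)_0$, with $p$ in the relative interior of $\sigma$. For a face $\tau$ of $\sigma$, restriction of functions gives a map $Y_\sigma\to Y_\tau$. Gluing the spaces $\sigma\times Y_\sigma$ by these maps, we get a space $T$ and a proper map $g:T\to V$ with finite fibers. By construction,
$$R^+=g_*k_T.$$
The inverse image $|R|$ of the unit sphere is a finite regular cell complex, and $T$ is the open cone over it.

For example, let $R$ be a reduced monomial quotient of a positive affine semigroup ring, or a toric face ring supported on a pointed fan. No normality is required. Then $T$ is the union of the corresponding cones. If $R$ is the face ring of a simplicial poset, $|R|$ is the cell complex of the poset.

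Theorem~\ref{main} gives $H^{-j}(\omega_R)^+\cong g_*\cH^{-j}(\cD_T)$. Hence, by Theorem~\ref{coh}~(2),
\begin{equation}\label{double}
[H^i_\m(H^{-j}(\omega_R))]_0\cong H^i_c(T,\cH^{-j}(\cD_T)).
\end{equation}

Write $R=S/I$. The {\it Lyubeznik number} $\lambda_{i,j}(R)$ is $\dim_k\Ext_S^i(k,H^{m-j}_I(S))$. It equals the dimension of the socle of $H^i_\m(H_I^{m-j}(S))$; see \cite{HS,Ly}.

\begin{thm}\label{lyu}
Let $R$ be as above. If $k$ has positive characteristic, then
$$\lambda_{i,j}(R)=\dim_kH^i_c(T,\cH^{-j}(\cD_T))\quad\text{for all } i,j.$$
In particular, these numbers depend only on the homeomorphism type of $|R|$ and the characteristic.
\end{thm}

The computation of socle degrees below is a known device in the theory of graded $F$-modules (cf.\ \cite{Zh}). The new point is the splitting which follows it.

\begin{proof}
Let $q$ run over the powers of the characteristic. Put $R_q=S/I^{[q]}$ and $E_q=H^i_\m(\Ext_S^{m-j}(R_q,\Omega))$. The direct limit of the $E_q$ is $E=H^i_\m(H^{m-j}_I(\Omega))$. By \eqref{double}, we must show that $\dim_k\soc E=\dim_k[E_1]_0$.

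Let $\Phi$ be the base change along the $q$th power map of $S$, which is flat, and put $w=\sum a_i$. Then $E_q\cong\Phi(E_1)((q-1)w)$, and the annihilator of $(x_1^q,\ldots,x_m^q)$ in $\Phi(E_1)$ is $\Phi(\soc E_1)$. The module $\Phi(k(-b))$ has a one-dimensional socle, in degree $qb+(q-1)w$. Thus $\soc E_q$ lies in degrees belonging to $q\ZZ^n$, and $\dim_k[\soc E_q]_0=\dim_k[\soc E_1]_0$. Socles commute with direct limits. So $\soc E$ lies in degree $0$, and its dimension is at most $\dim_k[E_1]_0$.

For the opposite inequality, note that $R_q$ is pointed and has bounded Hilbert function, since it has a finite filtration by finitely generated $R$-modules. Consider the surjection $R_q^+\to R^+$ of sheaves of $k$-algebras. On each stalk it is the reduction of a finite $k$-algebra modulo its nilradical. Such a map has a unique algebra section, given by lifting idempotents. By uniqueness these sections commute with the generization maps. So $R_q^+\to R^+$ splits.

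By Theorems~\ref{main} and \ref{coh}~(2) for the ring $R_q$, the map $[E_1]_0\to[E_q]_0$ is obtained by applying $H^i_c(V,\cH^{-j}\DD(-))$ to this split surjection. It is therefore injective, and so is $[E_1]_0\to[E]_0$. Since $E_1$ is an $R$-module and $\m\cap R_0=0$, the submodule $\m[E_1]_0$ is zero in degree $0$. Its image in the $\m$-torsion module $E$ meets the socle trivially, and hence vanishes. Thus $[E_1]_0$ embeds in $\soc E$.
\end{proof}

\begin{rem}
The assumption on the characteristic cannot be dropped. Let $I$ be generated by the $2$-minors of a generic $2\times3$ matrix. Then $R$ is a normal semigroup ring, and $|R|$ is a $3$-ball, as it is for a polynomial ring in four variables. But in characteristic $0$ the module $H^3_I(S)$ is non-zero and supported at the origin (see \cite{Wa}), so $\lambda_{0,3}(R)\neq0$.
\end{rem}

\section{Actions of reductive groups}
In this section $A=J=\CC$. Let $G$ be a connected complex reductive group, acting rationally on a finitely generated $\CC$-algebra $R$. Assume that $R^G=\CC$ and that $R$ has a $G$-stable maximal ideal $\m$. Choose an equivariant closed embedding of $X=\Spec R$ into a representation $W$ of dimension $m$, sending $\m$ to $0$.

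Let $K\subset G$ be a maximal compact subgroup, with Lie algebra $\fk\subset\fg$. Identify $\fk$ with its dual by an invariant inner product. Let $\ft_+$ be a closed Weyl chamber in a Cartan subalgebra $\ft\subset\fk$, and $\chi:\fk\to\ft_+$ the quotient by $K$. Fix a $K$-invariant hermitian product on $W$. The moment map $\mu:W\to\fk$ is given by $\langle\mu(w),\xi\rangle=\sqrt{-1}\,(\xi w,w)$. Put $\psi=\chi\circ\mu$. In orthonormal coordinates $x_i$ of weights $a_i\in\ft$, the projection of $\mu(w)$ to $\ft$ is $\sum|x_i(w)|^2a_i$.

Since $R^G=\CC$, the set $X$ lies in the null cone of $W$, so every orbit closure in $X$ contains $0$. By \cite{KN}, $\mu(w)=0$ implies that $Gw$ is closed. Hence $|\mu(w)|\geq c|w|^2$ on the null cone, for some $c>0$. Thus $\mu|_X$ is proper, and it vanishes only at $0$.

Let $M$ be a bounded complex of finitely generated equivariant $R$-modules. Resolve it by a bounded complex $P$ of equivariant algebraic vector bundles on $W$. Its dual $D(M)$ is represented by $P^\vee=\cHom(P,\Omega_W^m)[m]$. Let $\cA(P)$ be the total Dolbeault complex of $P$, with smooth coefficients. We define
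$$M^+=(\psi_*\cA(P))^K.$$
This is a complex of fine sheaves on $\ft_+$. Averaging over $K$ makes it a natural direct summand of $\psi_*\cA(P)=R\psi_*M^{\rm an}$, so it does not depend on $P$ up to quasi-isomorphism.

Take a finite arrangement of rational hyperplanes in $\ft$, stable under the Weyl group and containing the root hyperplanes, such that the span of each subset of $\{a_1,\ldots,a_m\}$ is an intersection of its members. We call its relatively open cones {\it cells}. Let $B$ be the set of unit vectors in $\ft_+$.

\begin{thm}\label{red}
With the above notation, we have the following.
\begin{itemize}
\item[(1)] The cohomology sheaves of $M^+$ are constant of finite rank on each cell in $\ft_+$.
\item[(2)] There is a natural isomorphism $D(M)^+\cong\DD_{\ft_+}(M^+)$.
\item[(3)] If $M$ is a module, then $H^i(B,M^+)\cong H^{i+1}_\m(M)^G$ for $i\geq1$, and there is an exact sequence
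$$0\to H^0_\m(M)^G\to M^G\to H^0(B,M^+)\to H^1_\m(M)^G\to0.$$
\end{itemize}
\end{thm}

The proof is modelled on the theory of elliptic pairs of Schapira and Schneiders \cite{SS}. It uses the following facts, where $SS$ denotes the micro-support.
\begin{itemize}
\item[(a)] The micro-support of the solution complex of a coherent analytic $D$-module is its characteristic variety (\cite[Theorem~11.3.3]{KS}).
\item[(b)] If $\mu$ is proper on the support of $\cF$, every point of $SS(R\mu_*\cF)$ has the form $(\mu(w),\xi)$ with $(w,d\langle\mu,\xi\rangle)\in SS(\cF)$ (\cite[Proposition~5.4.4]{KS}).
\item[(c)] Suppose that $SS(\cG)$ lies in the union of the conormal bundles of a $\mu$-stratification in the sense of \cite{KS}. Then the cohomology sheaves of $\cG$ are locally constant on the strata, and $R\Gamma(U,\cG)\cong\cG_p$ for all small balls $U$ centered at $p$ (\cite[Proposition~8.4.1 and Lemma~8.4.7]{KS}).
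\item[(d)] If a quasi-isomorphism of complexes of Fr\'echet spaces is compact in each degree, their cohomology spaces are finite dimensional (\cite{CS}). If a complex of Fr\'echet spaces has finite dimensional cohomology, its continuous dual has the dual cohomology (\cite{Se}).
\end{itemize}

\begin{proof}
(1) By truncation we may assume that $M$ is a module. Let $\cC$ be the Chevalley-Eilenberg complex $C^\bullet(\fg,P^{\rm an})$ of sheaves on $W$. It is quasi-isomorphic to both $C^\bullet(\fg,M^{\rm an})$ and $C^\bullet(\fk,\cA(P))$. Put $\cG=R\mu_*\cC$. Averaging splits off $C^\bullet(\fk,M^+)=C^\bullet(\fk,\CC)\otimes M^+$ from $R\chi_*\cG=C^\bullet(\fk,\psi_*\cA(P))$. So $M^+$ is a direct summand of $R\chi_*\cG$. For a cell $\sigma\subset\ft_+$ we have $\chi^{-1}(\sigma)=K\sigma\cong K/K_\sigma\times\sigma$, where $K_\sigma$ is the common stabilizer of the points of $\sigma$. By proper base change, it suffices to show that the cohomology sheaves of $\cG$ are locally constant of finite rank on each $K\sigma$.

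For an equivariant vector bundle $E$, the complex $C^\bullet(\fg,E^{\rm an})$ is the solution complex of a complex of locally free $D$-modules. The associated graded complex of the latter is the Koszul complex of the symbols of the vector fields in $\fg$. So (a) shows that a covector at $w$ belonging to $SS(\cC)$ annihilates $\fg w$. For $\xi\in\fk$, the derivative of $\langle\mu,\xi\rangle$ in the direction $\sqrt{-1}\,\xi w\in\fg w$ is $2|\xi w|^2$. Hence (b) gives
$$SS(\cG)\subset\{(\mu(w),\xi)\mid\xi w=0\}.$$

Let $\xi w=0$ and $p=\mu(w)$. By equivariance $[\xi,p]=0$, so after conjugation we may assume that $\xi,p\in\ft$. Let $L$ be the span of the $a_i$ with $x_i(w)\neq0$. Then $p\in L$ and $\xi\perp L$, and the cell $\sigma$ containing $p$ lies in $L$. So $\xi$ is orthogonal to $\RR\sigma+[\fk,p]$, which is the tangent space of $K\sigma$ at $p$. Here $\RR\sigma$ is the span of $\sigma$. Thus $SS(\cG)$ lies in the union of the conormal bundles of the strata $K\sigma$.

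These strata form a $\mu$-stratification. Indeed, a neighbourhood of $p$ in its centralizer $\fk_p$ is a slice for $K$. The space $\RR\sigma$ is central in $\fk_p$, and small translations by it preserve the induced stratification of the slice. So, near $p$, the stratification is analytically the product of $K\sigma$ and a stratified transversal. Now (c) gives the local constancy.

It remains to show that $\cG_p$ has finite dimensional cohomology. Take small concentric balls $U'\Subset U$ around $p$. By (c), the restriction $R\Gamma(U,\cG)\to R\Gamma(U',\cG)$ is an isomorphism. Choose a countable Stein cover of $X\cap\mu^{-1}(U)$. Cover the compact set $X\cap\mu^{-1}(\overline{U'})$ by finitely many Stein open sets, each relatively compact in a member of the first cover. Then choose a countable Stein cover of $X\cap\mu^{-1}(U')$ refining the second one. The \v Cech complexes of $C^\bullet(\fg,M^{\rm an})$ for the first and the third cover are complexes of Fr\'echet spaces computing $R\Gamma(U,\cG)$ and $R\Gamma(U',\cG)$. The map between them factors through the second cover, so it is compact by Montel's theorem. We conclude by (d).

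(2) Put $\cB=(\psi_!\cA(P))^K$. This is a complex of c-soft sheaves. It is quasi-isomorphic to $M^+$, because $\psi|_X$ is proper. So $\DD(M^+)$ is represented by $U\mapsto\Hom_\CC(\Gamma_c(U,\cB),\CC)$, and integration over $W$ defines a morphism $D(M)^+\to\DD(M^+)$.

Let $U$ be the intersection of $\ft_+$ with a small open ball centered in $\ft_+$. By (1), the Fr\'echet complex
$$\Gamma(U,D(M)^+)=\Gamma(\psi^{-1}(U),\cA(P^\vee))^K$$
has finite dimensional cohomology. Its continuous dual is the Dolbeault complex of $K$-invariant currents with values in $P$ and compact support in $\psi^{-1}(U)$. Currents and smooth forms both give soft resolutions of $P^{\rm an}$, so by averaging this complex is quasi-isomorphic to $\Gamma_c(U,\cB)$. By (d), our morphism is a quasi-isomorphism on $U$. Such sets $U$ form a basis, and (2) follows.

(3) Let $N$ be a finitely generated equivariant module, and consider
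$$N^G\to(N^{\rm an}_0)^K\to\varprojlim_r\,(N/\m^rN)^G,$$
where $N^{\rm an}_0$ is the stalk at the origin. The second map is injective by Krull's theorem. The space $N^G$ is finite dimensional and maps onto each $(N/\m^rN)^G$. Also $\bigcap_r\m^rN=0$, since its support is closed, $G$-stable and does not contain $0$. So both maps are bijective. As $X\cap\psi^{-1}(0)=\{0\}$, we get $\cH^i(M^+)_0\cong H^i(M)^G$ for every complex $M$.

By (2), the dual of $H^i_{\{0\}}(\ft_+,M^+)$ is therefore $H^{-i}(D(M))^G$. By local duality, the dual of $H^i_\m(M)$ is the completion of $H^{-i}(D(M))$, and we have just seen that completion does not change the invariants. Hence $H^i_{\{0\}}(\ft_+,M^+)\cong H^i_\m(M)^G$. By (1), $M^+$ is constant along open rays. So $R\Gamma(\ft_+,M^+)\cong M^G$ and $R\Gamma(\ft_+\setminus\{0\},M^+)\cong R\Gamma(B,M^+)$. The long exact sequence of cohomology with support in $\{0\}$ gives (3).
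\end{proof}

Applying Theorem~\ref{red} to the tensor products of $M$ with irreducible representations, we obtain all isotypic components of $H^i_\m(M)$. Finally, we check that our two uses of the symbol $M^+$ are consistent.

\begin{prop}
If $G$ is a torus and $\ker\pi\cap O=\{0\}$, the complex $M^+$ of this section is isomorphic to that of Section~3.
\end{prop}

\begin{proof}
We have $\psi=\pi\circ\nu$, where $\nu(w)=(|x_i(w)|^2)_i$. Take for $P$ a finite graded free resolution. The fibers of $\nu$ are compact and have bases of Stein neighbourhoods, so the analytic $M^+$ is $R\pi_*(\nu_*P^{\rm an})^K$. By Lemma~\ref{model}, it suffices to show that the inclusion $\cL(P)\subset(\nu_*P^{\rm an})^K$ becomes an isomorphism under $R\pi_*$ when $P=S(a)$.

The sections of the larger sheaf are the convergent Laurent series in the $x^u$ with $\pi(u)=a$. It splits into summands indexed by $F$, as in \eqref{split}. If $\Lambda_F(a)$ is finite, the two summands for $F$ agree. Otherwise take $v$ as in the proof of Lemma~\ref{orthant}~(2). A line $s\mapsto t+sv$ which meets $O$ does so in a segment $[\alpha,\beta]$. A series with exponents in $\Lambda_F(a)$ which converges near one point of the segment also converges near all points with smaller $s$. No non-zero such series is defined at $\beta$, where some $t_i$ with $i\in F$ vanishes. So, on the segment, the analytic summand is a filtered union of finite direct sums of sheaves $\CC_{[\alpha,\gamma)}$ with $\gamma\leq\beta$. It has no cohomology there. Hence $R\pi_*$ kills it, as it kills the algebraic summand.
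\end{proof}

\end{document}
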